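\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sg}{{\mathfrak S}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cI}{{\mathcal I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Schur total positivity of Foulkes characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05E05; Secondary 05A20, 15B48, 20C08}

\begin{document}

\begin{abstract}
We lift the real-rootedness of the Eulerian polynomials to symmetric
functions. The Foulkes characters of $\sg_n$ have the Eulerian numbers as
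their degrees, and we prove that every minor of the Toeplitz matrix formed
from their Frobenius characteristics is Schur-positive. The same holds when
each descent carries a variable recording its position, and for the Foulkes
characters of wreath products. These results come from a general theorem
about minors of Jacobi--Trudi matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $a_{n,j}$ be the number of permutations in $\sg_n$ with $j$ descents,
or equivalently with $j$ excedances. Frobenius \cite{fr} showed that the
Eulerian polynomial $\sum_j a_{n,j}t^j$ has only real zeros. By the theorem
of Aissen, Schoenberg and Whitney \cite{asw}, this amounts to the inequalities
\begin{equation}\label{pfeqn}
\det\big(a_{n,\lambda_i-\mu_j-i+j}\big)_{1\le i,j\le r}\ge 0
\end{equation}
for all $r$ and all partitions $\lambda,\mu$ with at most $r$ parts. The
case $r=2$ already gives log-concavity, and hence unimodality.

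Each of the two statistics lifts $a_{n,j}$ to a representation of $\sg_n$.
Excedances lead to the Eulerian quasisymmetric functions $Q_{n,j}$ of
Shareshian and Wachs \cite{sw}, and descents lead to the characters of
Foulkes \cite{fo}. It is natural to ask how much of \eqref{pfeqn} survives
when nonnegativity is replaced by Schur-positivity. Henderson and Wachs
\cite{hw} established the weakest consequence, unimodality, for the cycle type
refinements of $Q_{n,j}$. Questions about log-concavity were raised in
\cite[Section 5]{sw}, and Lam, Postnikov and Pylyavskyy \cite{lpp} proved
general inequalities between products of two skew Schur functions. For
arbitrary $r$, the closest published results that we know replace the
variables by nonnegative real numbers. Real-rootedness then follows from work
of Br\"and\'en and Saud Maia Leite \cite{bs} for descents, and of Br\"and\'en
and Vecchi \cite{bv} for excedances. Nonnegativity at such points is much
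weaker than Schur-positivity.

Here we prove the Schur-positive form of every inequality \eqref{pfeqn} for
the descent lift. We do not prove it for $Q_{n,j}$; Remark~\ref{qrmk}
explains where our method stops. (Total positivity of the Eulerian
\emph{triangle}, for which see \cite{mao}, concerns a different matrix.)

We use the notation of \cite[Chapter 7]{st} for symmetric functions in
$\x=(x_1,x_2,\dots)$, with $h_m=0$ for $m<0$ and $H(z)=\sum_m h_mz^m$. Let
$\y=(y_1,y_2,\dots)$ be further indeterminates, and write
$y_S=\prod_{s\in S}y_s$. A polynomial in $\y$ is called Schur-positive if
each of its coefficients is. We say that a polynomial or power series
$P(t)=\sum_{j\ge0}P_jt^j$ is \emph{Schur-totally positive} if every minor of
the Toeplitz matrix $(P_{j-i})_{i,j\ge0}$ is Schur-positive, where $P_j=0$
for $j<0$. This is an equivariant form of the P\'olya frequency property, as
considered for instance in \cite{sv}.

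A \emph{generalized Jacobi--Trudi matrix} is a matrix $(h_{b_j-a_i})_{i,j}$,
where $(a_i)$ and $(b_j)$ are weakly increasing sequences of integers. Our
first result attaches a Schur-totally positive polynomial to any
order-preserving partial matching of its rows with its columns.

\begin{thm}\label{jtthm}
Let $A$ be a square generalized Jacobi--Trudi matrix. Choose row indices
$i_1<\dots<i_m$ and column indices $j_1<\dots<j_m$. For $S\subseteq[m]$, let
$A_S$ be the minor obtained by deleting row $i_s$ and column $j_s$ for every
$s\in[m]\setminus S$. Then
\[
\sum_{S\subseteq[m]}y_S\,A_S\,t^{|S|}
\]
is Schur-totally positive.
\end{thm}
\noindent
Section 2 contains the proof. When the matching uses every row and column,
the statement is a reformulation of Haiman's theorem \cite{ha} on immanants of
Jacobi--Trudi matrices. Otherwise the immanants that arise belong to
matrices whose rows and columns are out of order, and such immanants need not
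be Schur-positive. The new step is an identity that restores the order at the
cost of a predictable sign. For numerical matrices, the idea of locating the
zeros of Eulerian polynomials as eigenvalues of a totally positive matrix
goes back at least to Lipow and Schoenberg \cite{ls}.

For $S\subseteq[n-1]$, the ribbon Schur function $R_{S,n}$ is the sum of
$x_{w_1}\cdots x_{w_n}$ over all words $w$ in the positive integers with
$\{i:w_i>w_{i+1}\}=S$. The Frobenius characteristic of the $j$th Foulkes
character is
\begin{equation}
\Phi_{n,j}:=\sum_{\substack{S\subseteq[n-1]\\|S|=j}}R_{S,n},
\end{equation}
and the degree of this character is $a_{n,j}$; see \cite{fo,df}. We write
$\Phi_n(t)=\sum_j\Phi_{n,j}t^j$.

\begin{thm}\label{foulkesthm}
For every $n\ge1$, the polynomial
$\sum_{S\subseteq[n-1]}y_S\,R_{S,n}\,t^{|S|}$ is Schur-totally positive. In
particular,
\[
\det\big(\Phi_{n,\lambda_i-\mu_j-i+j}\big)_{1\le i,j\le r}
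\]
is Schur-positive for all $r$ and all partitions $\lambda,\mu$ with at most
$r$ parts.
\end{thm}
\noindent
Taking degrees recovers \eqref{pfeqn}. Setting $y_i=q^i$ brings in the major
index, and setting some of the $y_i$ equal to zero confines the descents to a
prescribed set of positions.

Now let $\x'$ be a second alphabet, with generating series $H'(z)$. A
function symmetric in $\x$ and in $\x'$ is called Schur-positive if it is a
nonnegative combination of the products $s_\theta(\x)s_\kappa(\x')$. Define
\begin{equation}\label{psieqn}
\Psi_n(t):=(1-t)^{n+1}\sum_{m\ge0}t^m\,[z^n]\,H(z)^{m+1}H'(z)^m.
\end{equation}
If $\x'$ is empty then $\Psi_n(t)=\Phi_n(t)$. If $\x'$ is the union of $c-1$
alphabets, the coefficients of $\Psi_n(t)$ are the characteristics of the
Foulkes characters of $(\mathbb Z/c\mathbb Z)\wr\sg_n$, studied by Miller
\cite{mi}.

\begin{thm}\label{wreaththm}
For every $n\ge1$, the polynomial $\Psi_n(t)$ is Schur-totally positive.
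\end{thm}
\noindent
Theorems \ref{foulkesthm} and \ref{wreaththm} are deduced in Section 3 from
the results of Section 2.

\section{Proof of Theorem \ref{jtthm}}

Let $\cR$ be the $\Q$-algebra of functions symmetric in $\x$ and in $\x'$.
The second alphabet will matter only in Section 3. We begin by packaging all
minors of order $r$ in a single product.

\begin{lemma}\label{productlem}
A power series $P(t)$ with coefficients in $\cR[\y]$ is Schur-totally
positive if and only if, for every $r\ge1$, all coefficients in the expansion
of $P(t_1)\cdots P(t_r)$ in the Schur polynomials $s_\nu(t_1,\dots,t_r)$ are
Schur-positive.
\end{lemma}

\begin{proof}
Let $\delta=(r-1,\dots,1,0)$. Listing rows and columns in decreasing order,
we can write any minor of order $r$ as
$\det(P_{\lambda_j+\delta_j-\mu_i-\delta_i})$ for partitions $\lambda,\mu$.
This is the coefficient of $t_1^{\lambda_1+\delta_1}\cdots
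t_r^{\lambda_r+\delta_r}$ in
\[
\det\big(t_j^{\mu_i+\delta_i}P(t_j)\big)
=\prod_{i<j}(t_i-t_j)\cdot s_\mu(t_1,\dots,t_r)\,P(t_1)\cdots P(t_r).
\]
Hence it is the coefficient of $s_\lambda$ in $s_\mu\cdot P(t_1)\cdots
P(t_r)$. The case $\mu=\emptyset$ gives one implication, and the
Littlewood--Richardson rule gives the other.
\end{proof}

To a $d\times d$ matrix $C$ over a commutative $\Q$-algebra we attach the
element
\[
[C]:=\sum_{w\in\sg_d}\Big(\prod_{i=1}^dC_{w(i),i}\Big)\,w
\]
of the group algebra, where permutations are composed as functions. If $C$ is
any matrix and $f,g$ are maps from $[d]$ to its sets of row and column
indices, let $C(f,g)$ be the $d\times d$ matrix with entries $C_{f(i),g(j)}$.
For a $d\times d$ matrix $C$ and $u,v\in\sg_d$, a change of summation index
gives
\begin{equation}\label{permeqn}
[C(u,v)]=u^{-1}[C]\,v.
\end{equation}
For $\alpha\in\N^N$, put $\alpha!=\prod_i\alpha_i!$, and let $f_\alpha$ be
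the weakly increasing map $[|\alpha|]\to[N]$ that takes the value $i$ exactly
$\alpha_i$ times. For an $N\times N$ matrix $Z$, we abbreviate
$Z(f_\alpha,f_\alpha)$ to $Z_\alpha$. The irreducible character
$\chi^\lambda$ is extended linearly to the group algebra. The next identity
is classical (see \cite{gj}).

\begin{lemma}\label{cauchylem}
For any $N\times N$ matrix $Z$,
\[
\prod_{a=1}^r\det(1+t_aZ)=\sum_{\alpha\in\N^N}\frac1{\alpha!}
\sum_{\lambda\vdash|\alpha|}s_{\lambda'}(t_1,\dots,t_r)\,
\chi^\lambda([Z_\alpha]).
\]
\end{lemma}

\begin{proof}
It suffices to treat a generic matrix $Z$. By the dual Cauchy identity, the
left-hand side is $\sum_\lambda s_{\lambda'}(t_1,\dots,t_r)s_\lambda(Z)$,
where $s_\lambda(Z)$ is the Schur polynomial in the eigenvalues of $Z$. For
$w\in\sg_d$, the product of $\tr(Z^{|\gamma|})$ over the cycles $\gamma$ of
$w$ equals $\sum_{f:[d]\to[N]}\prod_iZ_{f(w(i)),f(i)}$. So the power-sum
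expansion of $s_\lambda$, for $\lambda\vdash d$, reads
\[
s_\lambda(Z)=\frac1{d!}\sum_{f:[d]\to[N]}\chi^\lambda([Z(f,f)]).
\]
There are $d!/\alpha!$ maps $f$ which are rearrangements of $f_\alpha$. By
\eqref{permeqn}, each of them contributes $\chi^\lambda([Z_\alpha])$.
\end{proof}

Let $C'_w=\sum_{u\le w}P_{u,w}(1)\,u$, for $w\in\sg_d$, be the
Kazhdan--Lusztig basis of $\Q[\sg_d]$ \cite{kl}. Call an element of
$\cR[\sg_d]$ \emph{positive} if its coefficients in this basis are
Schur-positive. Call a matrix $A$ over $\cR$, not necessarily square,
\emph{positive} if $[A(f,g)]$ is positive whenever $f$ and $g$ are weakly
increasing. For an interval $K\subseteq[d]$, let
\[
\varepsilon_K:=\frac1{|K|!}\sum_{u\in\sg_K}u.
\]
We use four known facts.
\begin{enumerate}
\item[(K1)] Each $\varepsilon_K$ is positive, being a positive multiple of
$C'_w$ for the longest element $w$ of $\sg_K$ \cite{kl}.
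\item[(K2)] A product of positive elements is positive. This follows from the
Littlewood--Richardson rule and the nonnegativity of the structure constants
of the basis $(C'_w)$; see \cite[Corollary 1.2]{ew}.
\item[(K3)] We have $\chi^\lambda(C'_w)\ge0$ for all $\lambda$ and $w$
\cite[Lemma 1.1]{ha}. Thus $\chi^\lambda$ takes Schur-positive values on
positive elements.
\item[(K4)] Every generalized Jacobi--Trudi matrix is positive. This is
\cite[Theorem 1.5]{ha}, in the form given in \cite[Proposition 3]{rs}, which
allows repeated rows and columns.
\end{enumerate}
In \cite{rs} the coefficients of $[C]$ in the basis $(C'_w)$ are called
Kazhdan--Lusztig immanants, and the sequences defining a Jacobi--Trudi matrix
are decreasing. Passing to our convention conjugates $[C]$ by the longest
permutation, which permutes the basis.

Fix $r\ge1$, and let $\cI_r$ be the two-sided ideal of $\cR[\sg_d]$ generated
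by the elements $\varepsilon_K$ with $|K|=r+1$. If $\lambda_1\le r$, then by
Young's rule the irreducible representation indexed by $\lambda$ has no
nonzero vector fixed by such a subgroup $\sg_K$. Therefore
\begin{equation}\label{vanisheqn}
\chi^\lambda(\cI_r)=0\qquad\text{if }\lambda_1\le r.
\end{equation}
Modulo $\cI_r$, moving a block of $r$ equal columns by one place is a
positive operation up to sign.

\begin{lemma}\label{movelem}
Suppose that columns $c+1,\dots,c+r$ of a $d\times d$ matrix $C$ are equal,
where $c\ge1$. Let $C^*$ be obtained by moving these $r$ columns one place to
the left, so that the old column $c$ becomes column $c+r$. Then
\[
[C^*]\equiv-r\,[C]\,\varepsilon_{\{c,\dots,c+r-1\}}\pmod{\cI_r}.
\]
The same statement holds for rows, with the factor
$\varepsilon_{\{c,\dots,c+r-1\}}$ on the left.
\end{lemma}

\begin{proof}
For $0\le p\le r$, let $C^{(p)}$ be the matrix obtained by moving column $c$
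to position $c+p$, keeping the other columns in order. Thus $C^{(0)}=C$ and
$C^{(r)}=C^*$. By \eqref{permeqn}, right multiplication by $\varepsilon_K$
averages over all rearrangements of the columns in $K$. Since $r$ of the
columns $c,\dots,c+r$ are equal, we get
\[
(r+1)\,[C]\,\varepsilon_{\{c,\dots,c+r\}}=\sum_{p=0}^{r}[C^{(p)}],\qquad
r\,[C]\,\varepsilon_{\{c,\dots,c+r-1\}}=\sum_{p=0}^{r-1}[C^{(p)}].
\]
The first element lies in $\cI_r$, and subtracting the second from it leaves
$[C^*]$. The argument for rows uses left multiplication instead.
\end{proof}

We can now prove Theorem \ref{jtthm} for all positive matrices.

\begin{prop}\label{mainprop}
Let $A$ be a positive $N\times N$ matrix, and define the minors $A_S$ from
indices $i_1<\dots<i_m$ and $j_1<\dots<j_m$ as in Theorem \ref{jtthm}. Then
$P(t)=\sum_{S\subseteq[m]}y_SA_S\,t^{|S|}$ is Schur-totally positive.
\end{prop}

\begin{proof}
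Call the rows $i_s$ and columns $j_s$ \emph{matched}, and the remaining
$k=N-m$ rows and $k$ columns \emph{fixed}. Let $B$ be the matrix obtained
from $A$ by moving the fixed rows to the top and the fixed columns to the
left, preserving the order within each class. Let $\ell_s$ be the number of
fixed rows of $A$ below row $i_s$ plus the number of fixed columns of $A$ to
the right of column $j_s$. The principal minor of $B$ on
$[k]\cup\{k+s:s\in S\}$ is then $(-1)^{\sum_{s\in S}\ell_s}A_S$. Put
\[
D=\diag\big(z_1,\dots,z_k,(-1)^{\ell_1}y_1,\dots,(-1)^{\ell_m}y_m\big),
\]
with new indeterminates $z_i$. Expanding in principal minors, we see that
$\det(1+tDB)$ has degree at most one in each $z_i$, and that its coefficient
of $z_1\cdots z_k$ is $t^kP(t)$. Consequently, the coefficient of
$(z_1\cdots z_k)^r$ in $\prod_{a=1}^r\det(1+t_aDB)$ is
$(t_1\cdots t_r)^kP(t_1)\cdots P(t_r)$.

Fix $\beta\in\N^m$. Let $\alpha=(r,\dots,r,\beta_1,\dots,\beta_m)\in\N^N$,
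and put $d=|\alpha|$ and $L=\sum_s\beta_s\ell_s$. Lemma \ref{cauchylem},
applied to $Z=DB$, shows that the coefficient of $\y^\beta$ in
$(t_1\cdots t_r)^kP(t_1)\cdots P(t_r)$ is
\begin{equation}\label{coeffeqn}
\frac{(-1)^L}{\alpha!}\sum_{\substack{\lambda\vdash d\\ \lambda_1\le r}}
s_{\lambda'}(t_1,\dots,t_r)\,\chi^\lambda([B_\alpha]).
\end{equation}
The condition $\lambda_1\le r$ may be imposed because
$s_{\lambda'}(t_1,\dots,t_r)$ vanishes otherwise.

Let $\widetilde A$ be the $d\times d$ matrix obtained from $A$, without any
reordering, by repeating each fixed row and column $r$ times, and repeating
row $i_s$ and column $j_s$ exactly $\beta_s$ times. Since $A$ is positive, so
is $[\widetilde A]$. To pass from $\widetilde A$ to $B_\alpha$, take the
fixed rows from top to bottom, and move each block of $r$ equal rows upward,
one place at a time, past all copies of matched rows above it. Then do the
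same with the fixed columns. Every step is a move of the kind in Lemma
\ref{movelem}, and there are $L$ steps in all. Hence
\[
(-1)^L[B_\alpha]\equiv r^L\,E\,[\widetilde A]\,E'\pmod{\cI_r},
\]
where $E$ and $E'$ are products of elements $\varepsilon_K$. By
\eqref{vanisheqn}, the expression \eqref{coeffeqn} equals
\begin{equation}\label{finaleqn}
\frac{r^L}{\alpha!}\sum_{\substack{\lambda\vdash d\\ \lambda_1\le r}}
s_{\lambda'}(t_1,\dots,t_r)\,\chi^\lambda\big(E\,[\widetilde A]\,E'\big).
\end{equation}
The element $E[\widetilde A]E'$ is positive by (K1) and (K2), so each
character value in \eqref{finaleqn} is Schur-positive by (K3).

Finally, $(t_1\cdots t_r)^ks_\nu=s_{\nu+(k^r)}$ in $r$ variables. So every
coefficient in the Schur expansion of $P(t_1)\cdots P(t_r)$ is
Schur-positive, and Lemma \ref{productlem} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jtthm}]
Combine (K4) with Proposition \ref{mainprop}.
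\end{proof}

\begin{exam}
Take $A=\left(\begin{smallmatrix}h_1&h_2\\1&h_1\end{smallmatrix}\right)$ and
match row $2$ with column $1$, so that $P(t)=h_2+y_1e_2t$. For $r=2$ and
$\beta=(1)$ we have $k=L=1$, $\alpha!=2$, $E=1$,
$E'=\varepsilon_{\{1,2\}}$, and
\[
\widetilde A=\begin{pmatrix}h_1&h_2&h_2\\h_1&h_2&h_2\\1&h_1&h_1\end{pmatrix},
\qquad
[\widetilde A]=h_2^2\,C'_{321}+h_2e_2\,C'_{231}.
\]
The character $\chi^{(2,1)}$ takes the value $0$ on $C'_{321}E'$ and $1$ on
$C'_{231}E'$, and $\chi^{(1,1,1)}$ vanishes on both. Thus \eqref{finaleqn}
is $s_{(2,1)}(t_1,t_2)\,h_2e_2$, which is indeed the coefficient of $y_1$ in
$t_1t_2P(t_1)P(t_2)$.
\end{exam}

\section{Proofs of Theorems \ref{foulkesthm} and \ref{wreaththm}}

The first of these theorems is a special case of Theorem \ref{jtthm}.

\begin{proof}[Proof of Theorem \ref{foulkesthm}]
Let $A=(h_{b-a})$, with rows labeled by $a=0,\dots,n-1$ and columns by
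$b=1,\dots,n$. For each $s\in[n-1]$, match the row labeled $s$ with the
column labeled $s$. If $S=\{s_1<\dots<s_p\}$, and we put $s_0=0$ and
$s_{p+1}=n$, then
\[
A_S=\det\big(h_{s_j-s_{i-1}}\big)_{1\le i,j\le p+1}.
\]
This is the Jacobi--Trudi formula for $R_{S,n}$ \cite[Section 7.23]{st}. So
Theorem \ref{jtthm} gives the first assertion, and setting every $y_i$ equal
to $1$ gives the second.
\end{proof}

The matrix needed for Theorem \ref{wreaththm} involves both alphabets, so we
enlarge our supply of positive matrices.

\begin{lemma}\label{closurelem}
A product of positive matrices is positive. If $J$ is positive, then so is
the block diagonal matrix $(1)\oplus J$.
\end{lemma}

\begin{proof}
Let $U$ and $V$ be positive, where $U$ has $M$ columns and $V$ has $M$ rows,
and let $f,g$ be weakly increasing maps on $[d]$. Then
\[
[(UV)(f,g)]=\sum_{\varphi:[d]\to[M]}\ \sum_{w\in\sg_d}
\Big(\prod_iU_{f(w(i)),\varphi(i)}V_{\varphi(i),g(i)}\Big)w.
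\]
Each $\varphi$ can be written as $f_\gamma\circ v$ for a unique
$\gamma\in\N^M$ and exactly $\gamma!$ permutations $v$. Substituting $w=uv$
gives
\[
[(UV)(f,g)]=\sum_{|\gamma|=d}\frac1{\gamma!}\,
[U(f,f_\gamma)]\,[V(f_\gamma,g)],
\]
which is positive by (K2).

For the second assertion, suppose that $f$ and $g$ select the first row and
the first column $p$ and $p'$ times, respectively. If $p\ne p'$, then
$[((1)\oplus J)(f,g)]=0$. If $p=p'$, it is $p!\,\varepsilon_{[p]}$ times a
positive element of the group algebra of $\sg_{\{p+1,\dots,d\}}$. The
Kazhdan--Lusztig basis of this parabolic subgroup is contained in that of
$\sg_d$, so (K1) and (K2) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wreaththm}]
Let $T=(h_{b-a}(\x,\x'))_{0\le a,b\le n}$, where $h_j(\x,\x')$ is the
coefficient of $z^j$ in $H(z)H'(z)$, and let $\xi$ be the row vector
$(h_b(\x))_{0\le b\le n}$. The last entry of $\xi T^m$ is
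$[z^n]H(z)^{m+1}H'(z)^m$, and $\det(1-tT)=(1-t)^{n+1}$. By \eqref{psieqn}
and Cramer's rule, $\Psi_n(t)$ is the determinant of the matrix obtained from
$1-tT$ by replacing its last row with $\xi$.

Let $A$ be the square matrix whose rows are $\xi$ followed by rows
$0,\dots,n-1$ of $T$. For $0\le s\le n-1$, match row $s$ of $T$ with the
column labeled $s$. We expand the determinant above by linearity in its first
$n$ rows. The term in which the rows indexed by $S$ come from $-tT$ is
$(-t)^{|S|}$ times a minor with $\xi$ as its last row. Moving $\xi$ to the
top cancels the sign, so
\[
\Psi_n(t)=\sum_{S\subseteq\{0,\dots,n-1\}}A_S\,t^{|S|}.
\]

Now $A=((1)\oplus J)\,V$, where
$J=(h_{c-a}(\x'))_{0\le a<n,\,0\le c\le n}$, and $V$ is obtained from
$(h_{b-c}(\x))_{0\le c,b\le n}$ by repeating the first row. Both $J$ and $V$
are positive by (K4), so $A$ is positive by Lemma \ref{closurelem}. The
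theorem follows from Proposition \ref{mainprop} with all $y_s=1$.
\end{proof}

\begin{rmk}
Let $X_n$ be the toric variety of the Coxeter complex of $\sg_n$, whose
cohomology affords the functions $Q_{n,j}$ (see \cite[Section 1]{hw}). Its
torus-equivariant cohomology is the Stanley--Reisner ring of that complex,
and has graded Frobenius characteristic
\[
\sum_{S\subseteq[n-1]}\Big(\frac t{1-t}\Big)^{|S|}\sum_{S'\subseteq S}R_{S',n}
=\frac{\Phi_n(t)}{(1-t)^{n-1}}.
\]
Since $\prod_a(1-t_a)^{-1}$ is a sum of Schur polynomials, Theorem
\ref{foulkesthm} and Lemma \ref{productlem} show that this series is
Schur-totally positive.
\end{rmk}

\begin{rmk}\label{qrmk}
For the ordinary cohomology of $X_n$, a formula of Gessel (see
\cite[Section 3]{sw2}) gives
\[
\sum_jQ_{n,j}t^j=\sum_St^{|S|}(1+t)^{n-1-2|S|}R_{S,n},
\]
where $S$ runs over the subsets of $[n-2]$ with no two consecutive elements.
Theorem \ref{jtthm} allows each position to be weighted, required or
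forbidden independently of the others. It does not allow a condition linking
neighboring positions. We leave open whether $\sum_jQ_{n,j}t^j$ is
Schur-totally positive.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{asw} M.~Aissen, I.~J.~Schoenberg and A.~M.~Whitney, {\it On the
generating functions of totally positive sequences I}, J.\ Analyse Math.\
\textbf{2} (1952), 93--103.

\bibitem{bs} P.~Br\"and\'en and L.~Saud Maia Leite, {\it Totally nonnegative
matrices, chain enumeration and zeros of polynomials}, preprint, 2024.

\bibitem{bv} P.~Br\"and\'en and L.~Vecchi, {\it Chow polynomials of totally
nonnegative matrices and posets}, preprint, 2025.

\bibitem{df} P.~Diaconis and J.~Fulman, {\it Foulkes characters, Eulerian
idempotents, and an amazing matrix}, J.\ Algebraic Combin.\ \textbf{36}
(2012), 425--440.

\bibitem{ew} B.~Elias and G.~Williamson, {\it The Hodge theory of Soergel
bimodules}, Ann.\ of Math.\ \textbf{180} (2014), 1089--1136.

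\bibitem{fo} H.~O.~Foulkes, {\it Eulerian numbers, Newcomb's problem and
representations of symmetric groups}, Discrete Math.\ \textbf{30} (1980),
3--49.

\bibitem{fr} G.~Frobenius, {\it \"Uber die Bernoullischen Zahlen und die
Eulerschen Polynome}, Sitzungsber.\ Preuss.\ Akad.\ Wiss.\ (1910), 809--847.

\bibitem{gj} I.~P.~Goulden and D.~M.~Jackson, {\it Immanants, Schur
functions, and the MacMahon master theorem}, Proc.\ Amer.\ Math.\ Soc.\
\textbf{115} (1992), 605--612.

\bibitem{ha} M.~Haiman, {\it Hecke algebra characters and immanant
conjectures}, J.\ Amer.\ Math.\ Soc.\ \textbf{6} (1993), 569--595.

\bibitem{hw} A.~Henderson and M.~L.~Wachs, {\it Unimodality of Eulerian
quasisymmetric functions}, J.\ Combin.\ Theory Ser.\ A \textbf{119} (2012),
135--145.

\bibitem{kl} D.~Kazhdan and G.~Lusztig, {\it Representations of Coxeter
groups and Hecke algebras}, Invent.\ Math.\ \textbf{53} (1979), 165--184.

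\bibitem{lpp} T.~Lam, A.~Postnikov and P.~Pylyavskyy, {\it Schur positivity
and Schur log-concavity}, Amer.\ J.\ Math.\ \textbf{129} (2007), 1611--1622.

\bibitem{ls} P.~R.~Lipow and I.~J.~Schoenberg, {\it Cardinal interpolation
and spline functions III: Cardinal Hermite interpolation}, Linear Algebra
Appl.\ \textbf{6} (1973), 273--304.

\bibitem{mao} J.~Mao, {\it Eulerian triangle is totally positive of order 3},
arXiv:2608.29224.

\bibitem{mi} A.~R.~Miller, {\it Foulkes characters for complex reflection
groups}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{143} (2015), 3281--3293.

\bibitem{rs} B.~Rhoades and M.~Skandera, {\it Kazhdan--Lusztig immanants and
products of matrix minors}, J.\ Algebra \textbf{304} (2006), 793--811.

\bibitem{sv} S.~V.~Sam and K.~VandeBogert, {\it From total positivity to pure
free resolutions}, preprint, 2024.

\bibitem{sw} J.~Shareshian and M.~L.~Wachs, {\it Eulerian quasisymmetric
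functions}, Adv.\ Math.\ \textbf{225} (2010), 2921--2966.

\bibitem{sw2} J.~Shareshian and M.~L.~Wachs, {\it Gamma-positivity of
variations of Eulerian polynomials}, arXiv:1702.06666.

\bibitem{st} R.~P.~Stanley, {\it Enumerative Combinatorics, Volume 2},
Cambridge University Press, 1999.

\end{thebibliography}
\end{document}
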